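\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\de}{\partial}
\newcommand{\db}{\overline{\partial}}
\newcommand{\mn}{\sqrt{-1}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ve}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[K\"ahler-Ricci flow on stable Fano manifolds]{A short proof of convergence for the K\"ahler-Ricci flow on stable Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tosatti proved that a K\"ahler-Ricci flow with bounded curvature on a K-polystable, asymptotically Chow semistable Fano manifold tends to a K\"ahler-Einstein metric at an exponential rate. We give a short proof, based on computing the Chow weight of a limit soliton. It uses no Bergman kernel expansion, no deformation theory of canonical metrics, and no earlier convergence theorem for the flow.
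\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a Fano manifold of complex dimension $n$. Starting from a K\"ahler metric $\omega_0\in 2\pi c_1(M)$, the normalized form of Hamilton's Ricci flow \cite{Ha1} is
\begin{equation}\label{flow}
\frac{\de}{\de t}\omega_t=\omega_t-\Ric(\omega_t).
\end{equation}
Its solution is defined for all $t\geq 0$ by \cite{Cao}, and it is stationary exactly at K\"ahler-Einstein metrics. The Yau-Tian-Donaldson conjecture, settled for Fano manifolds in \cite{CDS}, \cite{Ti}, ties the existence of these metrics to algebraic stability. For flows with bounded curvature, the link between stability and convergence was studied earlier by Phong-Sturm \cite{PS}, Sz\'ekelyhidi \cite{Sz} and Tosatti \cite{To}. We give a new proof of the main result of \cite{To} (the stability notions are recalled in section 3).

\begin{thm}\label{main}
Suppose that $(M,K_M^{-1})$ is K-polystable and asymptotically Chow semistable, and that the solution of \eqref{flow} satisfies
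\begin{equation}\label{curv}
\sup_{M\times[0,\infty)}|\mathrm{Rm}(\omega_t)|<\infty .
\end{equation}
Then there are a K\"ahler-Einstein metric $\omega_{KE}$ on $M$ and constants $c,C_k>0$ such that $\|\omega_t-\omega_{KE}\|_{C^k(\omega_0)}\leq C_ke^{-ct}$ for all $k$ and $t$.
\end{thm}

As in \cite{To}, K-polystability is needed only for test configurations with smooth central fiber and zero Futaki invariant. Chow semistability is needed only for infinitely many powers of $K_M^{-1}$.

We first compare with the known proofs. The one in \cite{To} makes the Bergman kernel expansion uniform along the flow. It then compares the Mabuchi energy with a functional of Donaldson, which is bounded below through S. Zhang's formula for the Chow norm. It concludes with the deformation theorem of \cite{Sz}, Bando-Mabuchi uniqueness, and the convergence results of \cite{PS}, \cite{PSSW}. Chen-Sun-Wang \cite{CSW} removed both \eqref{curv} and Chow semistability, using singular test configurations and the compactness theory of \cite{CW}. Even when \eqref{curv} holds, their argument has to build a filtration from the growth rates of sections, identify its graded ring, and approximate it by a rational filtration. A third route combines \cite{CDS} with a convergence theorem on K\"ahler-Einstein manifolds (\cite{TZ}, or the short proof in \cite{GPS}). These last two routes prove more than Theorem \ref{main}, at a much higher cost. We use none of these ingredients. Beyond the standard compactness of flows satisfying \eqref{curv}, we need only classical facts from K\"ahler geometry and invariant theory, which are stated where they are used.

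The proof follows a single nonincreasing quantity $H\geq0$, which vanishes only at K\"ahler-Einstein metrics. Its monotonicity makes every limit of the flow a soliton. We then differentiate the norm of the Chow form of $M$, written in an orthonormal basis of $H^0(M,K_M^{-m})$. On a limit soliton this derivative is exactly the Chow weight of the soliton vector field. Riemann-Roch bounds that weight by $-H/2+O(1/m)$. The error is uniform over all limits for an elementary reason: a polynomial of bounded degree is controlled by finitely many of its values. Chow semistability therefore forces $H\to0$. The same Chow forms then give a degeneration of $M$ to each limit, so every limit is biholomorphic to $M$. This yields a spectral gap, and with it the exponential decay of $H$.

The new step is the weight computation and its use in Proposition \ref{key}. The idea of playing Chow semistability against linear decay along the flow is Tosatti's. The relation between Chow weights and the Futaki invariant is due to Donaldson \cite{D1}; see also \cite{RT}. Limits of the flow are placed in an orbit closure in \cite{Sz}, and moving orthonormal bases are used in \cite{CSW}. The monotonicity of $H$ is known from \cite{Pa}, \cite{PSSW}, \cite{He}. Proposition \ref{slice} is Donaldson's version \cite[Proposition 1]{D2} of Luna's slice argument, which serves the same purpose in \cite{CDS}. Our treatment of the soliton equation and of exponential decay is a variant of Z. Zhang's \cite{Zh}, which builds on \cite{CT}, \cite{PS}. We include proofs of these borrowed steps.

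Section 2 fixes notation and shows that the limits are solitons. Section 3 uses Chow semistability to show that they are K\"ahler-Einstein. Section 4 completes the proof of Theorem \ref{main}.

\section{Notation and Basic Results}

Let $X$ be a Fano manifold and $\omega=\mn g_{i\bar j}dz^i\wedge d\bar z^j\in2\pi c_1(X)$ a K\"ahler metric. (Dividing all forms by $2\pi$ gives the convention of \cite{To}.) Write $\Delta=g^{i\bar j}\de_i\de_{\bar j}$ and $\nabla f=g^{i\bar j}f_{\bar j}\de_i$. We use two probability measures,
$$\nu=\frac{\omega^n}{\int_X\omega^n},\qquad \mu=e^{-u}\nu,\qquad\text{where }\ \mn\de\db u=\omega-\Ric(\omega).$$
The mass of $\mu$ fixes the additive constant in the Ricci potential $u$. Put
\begin{equation}\label{H}
H=-\int u\,d\mu=\int(e^u-1-u)\,d\mu,\qquad \theta=u+H,\qquad \bar\theta=\int\theta\,d\nu .
\end{equation}
Thus $\int\theta\,d\mu=0$ and $H\geq0$, with $H=0$ only if $\omega$ is K\"ahler-Einstein. Since $\int u\,d\nu=\int ue^u\,d\mu\geq\int(e^u-1)\,d\mu=0$, we also have
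\begin{equation}\label{jensen}
\bar\theta\geq H .
\end{equation}

The volume form $\mu$ is a Hermitian metric on $K_X^{-1}$ with curvature $\omega$. We denote the induced metric on $K_X^{-m}$ by $(\cdot,\cdot)$. On $H^0(X,K_X^{-m})$ we define an inner product and a self-adjoint operator $A$ by
\begin{equation}\label{A}
\langle s,s'\rangle=\int(s,s')\,d\mu,\qquad \langle As,s'\rangle=(m+1)\int\theta\,(s,s')\,d\mu .
\end{equation}

The operator $\square f=-\Delta f+(\nabla f)(u)$ is $\db^*\db$ on complex functions in $L^2(\mu)$, and the Lie derivative of $\mu$ along $\nabla f$ is $-(\square f)\mu$. The Bochner formula reads
$$\int|\db\nabla f|^2d\mu=\int|\square f|^2d\mu-\int|\db f|^2d\mu .$$
Together with $H^{0,1}(X)=0$ it gives the following (see \cite[Chapter 2]{Fu}):
\begin{equation}\label{gap}
\begin{gathered}
\text{the nonzero eigenvalues of $\square$ are at least $1$, and}\\
\nabla:\ker(\square-1)\to H^0(X,T_X)\ \text{ is an isomorphism.}
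\end{gathered}
\end{equation}
For $f\in\ker(\square-1)$, the Futaki invariant of $\nabla f$ is, up to a constant factor,
\begin{equation}\label{fut}
\int(\nabla f)(u)\,d\nu=\int f\,d\nu .
\end{equation}
It depends only on the vector field and not on $\omega$ \cite{Fu}. If $X$ admits a K\"ahler-Einstein metric, it therefore vanishes identically; in that case $\mathrm{Aut}(X)$ is also reductive \cite{Ma}.

We say that $(X_i,\omega_i)$ \emph{converges} to $(X,\omega)$ if, after pulling back by diffeomorphisms $X\to X_i$, the metrics and the complex structures converge smoothly.

\begin{lemma}\label{cont}
Let $X_i$ be Fano, let $\omega_i\in2\pi c_1(X_i)$, and suppose $(X_i,\omega_i)$ converges to $(X,\omega)$. Then $X$ is Fano, $\omega\in 2\pi c_1(X)$, the Ricci potentials converge smoothly, and each eigenvalue of $\square$ converges. For each $m\geq1$, any orthonormal bases of $H^0(X_i,K_{X_i}^{-m})$ subconverge smoothly to an orthonormal basis of $H^0(X,K_X^{-m})$.
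\end{lemma}
\begin{proof}
We have $\Delta_iu_i=n-R_i$, where $R_i$ is the scalar curvature, and $u_i$ has a zero because $\mu_i$ and $\nu_i$ have equal mass. So elliptic estimates bound $u_i$ in every $C^k$. Any subsequential limit $u$ satisfies $\mn\de\db u=\omega-\Ric(\omega)$ and $\int e^{-u}d\nu=1$, which determine it. This proves the first three assertions, and the fourth follows from the min-max principle.

Regard sections of $K^{-m}$ as tensors. Holomorphic ones solve elliptic equations whose coefficients converge smoothly, so the bases subconverge to an orthonormal family of holomorphic sections on $X$. This family is a basis. Indeed, by Kodaira vanishing and Riemann-Roch the dimension is an integer given by a curvature integral, so it is the same for $X$ and $X_i$ when $i$ is large.
\end{proof}

From now on $\omega_t$ solves \eqref{flow} and satisfies \eqref{curv}. Shi's estimates \cite{Sh} bound all covariant derivatives of the curvature. Perelman's noncollapsing theorem \cite{Pe}, \cite{ST} bounds the volume of unit balls from below. Since the total volume is fixed, this bounds the diameter, and by \cite{CGT} it also bounds the injectivity radius from below. By Cheeger-Gromov compactness (see \cite{Ha2}), every sequence $(M,\omega_{t_i})$ with $t_i\to\infty$ has a convergent subsequence. We call the resulting K\"ahler manifolds $(X,\omega)$ the \emph{limits} of the flow. They obey the same bounds, so sequences of limits subconverge too.

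Lemma \ref{cont} now has three consequences.
\begin{itemize}
\item Every $C^k$ norm of $u$ and $\theta$ is bounded, uniformly along the flow and over all limits.
\item Every limit $X$ has $\dim H^0(X,K_X^{-m})=\dim H^0(M,K_M^{-m})=:N_m$ for all $m\geq1$, and has $c_1(X)^n=c_1(M)^n$.
\item There is $m_0$ such that $K^{-m}$ is very ample on $M$ and on every limit, for all $m\geq m_0$.
\end{itemize}
If the last statement failed, there would be limits $X_j$ and integers $m_j\to\infty$ with $K_{X_j}^{-m_j}$ not very ample, and we may assume $X_j$ converges to some $X$. Choose $k$ with $K_X^{-k}$ and $K_X^{-k-1}$ very ample. Being an embedding is a $C^1$-open condition, so the same holds on $X_j$ for large $j$, after passing to a subsequence. Then $K_{X_j}^{-m}$ is very ample for all $m\geq k^2$, a contradiction.

\begin{prop}\label{soliton}
Along the flow $H$ decreases to a number $H_\infty\geq0$. Every limit satisfies $H=H_\infty$ and $\square\theta=\theta$.
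\end{prop}
\begin{proof}
The flow is $\de_t\omega=\mn\de\db u$. Since $\mu$ has curvature $\omega$ and mass one,
\begin{equation}\label{evol}
\de_t\mu=-\theta\mu,\qquad \de_t\nu=(\Delta u)\nu,\qquad \de_tu=\Delta u+\theta .
\end{equation}
Integrating by parts,
\begin{equation}\label{dH}
\frac{dH}{dt}=-D,\qquad D=\int\bigl(|\db\theta|^2-\theta^2\bigr)\,d\mu .
\end{equation}
By \eqref{gap} we have $D\geq0$, with equality only if $\square\theta=\theta$. So $H$ converges and $\int_0^\infty D\,dt<\infty$. By \eqref{evol} and the bounds on $u$, the derivative of $D$ is bounded. Hence $D\to0$, and Lemma \ref{cont} gives $D=0$ and $H=H_\infty$ on every limit.
\end{proof}

\section{Chow Semistability}

A test configuration for $(M,K_M^{-1})$ is a flat polarized family over $\C$, equivariant for $\C^*$, whose nonzero fibers are isomorphic to $(M,K_M^{-m})$ for some $m$. If the central fiber is smooth, the Futaki invariant of the configuration is that of the induced vector field on this fiber. We use only the following consequence of K-polystability: \emph{if the central fiber is smooth and this invariant is zero, then the central fiber is biholomorphic to $M$.}

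Next we recall Chow forms. Fix $m\geq m_0$, and put $N=N_m$ and $d=m^nc_1(M)^n$. Identify $\C^N$ with the linear forms on $\PP^{N-1}$. Let $W$ be the space of polynomials on $(\C^N)^{n+1}$ that are homogeneous of degree $d$ in each of the $n+1$ arguments, and give it a $U(N)$-invariant inner product. For $P\in W$ and matrices $g,B$ write
$$(P\circ g)(x_0,\dots,x_n)=P(gx_0,\dots,gx_n),\qquad B\cdot P=\frac{d}{d\ve}\Big|_{\ve=0}P\circ e^{\ve B}.$$
The Chow form of an $n$-dimensional variety $Z\subset\PP^{N-1}$ of degree $d$ is the irreducible polynomial $P_Z\in W$, unique up to scale, that vanishes exactly when $x_0,\dots,x_n$ have a common zero on $Z$. Embed $M$ by a basis of $H^0(M,K_M^{-m})$. Then $(M,K_M^{-m})$ is \emph{Chow semistable} if
\begin{equation}\label{semi}
\inf_{g\in SL(N,\C)}|P_M\circ g|>0,
\end{equation}
and \emph{asymptotic} Chow semistability means that this holds for all large $m$.

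We need Mumford's weight formula \cite[Proposition 2.11]{Mu}. Suppose that $B$ is Hermitian, that the maps $e^{\ve B}$ preserve $Z$, and that the trace of $B$ on the degree $k$ part of the homogeneous coordinate ring of $Z$ is $bk^{n+1}+O(k^n)$. Then
\begin{equation}\label{mumford}
B\cdot P_Z=(n+1)!\,b\,P_Z .
\end{equation}
(Mumford treats one-parameter subgroups of $SL(N,\C)$. The formula is immediate for scalar $B$. The general case follows because both sides are linear on the Lie algebra of the compact torus generated by $\mn B$ and the scalars.)

\begin{lemma}\label{weight}
There is a constant $C$ such that the following holds for every $m\geq m_0$ and every limit $X$. Embed $X$ by an orthonormal basis of $H^0(X,K_X^{-m})$, and write $A$ for the matrix of the operator \eqref{A} in this basis. Then
$$A\cdot P_X=(n+1)\,d\,m\bar\theta\,P_X,\qquad \Big|\frac{\tr A}{N_m}-\Big(m+\frac12\Big)\bar\theta\Big|\leq\frac Cm .$$
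\end{lemma}
\begin{proof}
By Proposition \ref{soliton} the field $\xi=\nabla\theta$ is holomorphic, and its Lie derivative satisfies $L_\xi\mu=-\theta\mu$. Its imaginary part is Killing because $\theta$ is real. For holomorphic sections $s,s'$ of $K_X^{-l}$, the form $(s,s')\mu$ is the natural contraction of $s\otimes\overline{s'}\otimes\mu^{l+1}$, and $L_\xi\overline{s'}=0$. So
$$0=\int L_\xi\bigl((s,s')\mu\bigr)=\langle L_\xi s,s'\rangle-(l+1)\int\theta\,(s,s')\,d\mu .$$
Thus $A=L_\xi$ on $H^0(X,K_X^{-l})$ for every $l\geq1$. Let $w(l)$ be the trace of this operator.

The identity $L_\xi\mu=-\theta\mu$ also says that on $K_X^{-1}$ the Lie derivative $L_\xi$ is the Chern covariant derivative along $\xi$ plus $\theta$. Hence $\gamma=\omega/2\pi+\theta$ represents the equivariant first Chern class. By Kodaira vanishing and the equivariant Riemann-Roch formula (\cite[Chapter 8]{BGV}; compare \cite[\S2.2]{D1}), $w(l)$ is the integral of the part of equivariant degree $2n+2$ of
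$$e^{l\gamma}\,\mathrm{Td}(X)=e^{l\gamma}\,(1+\gamma/2+\cdots).$$
Put $a=c_1(M)^n/n!$, so that $\int\gamma^{n+1}=(n+1)!\,a\bar\theta$. Then $w(l)$ and $N_l$ are polynomials for $l\geq1$, and
$$w(l)=a\bar\theta\Big(l^{n+1}+\frac{n+1}2\,l^n\Big)+\cdots,\qquad N_l=a\Big(l^n+\frac n2\,l^{n-1}\Big)+\cdots .$$

For large $k$, the degree $k$ part of the coordinate ring of $X$ is $H^0(X,K_X^{-mk})$. So \eqref{mumford} applies with $b=a\bar\theta m^{n+1}$, which gives the first assertion.

For the second, the polynomial $w(l)-(l+\frac12)\bar\theta N_l$ has degree at most $n-1$. Its values at $l=1,\dots,n$ are bounded independently of $X$, because \eqref{A} gives $|w(l)|\leq(l+1)N_l\sup|\theta|$. Hence its coefficients are bounded independently of $X$. Now set $l=m$ and divide by $N_m$.
\end{proof}

To use this along the flow, let $A_t$ be the operator \eqref{A} of $\omega_t$. By \eqref{evol},
$$\frac{d}{dt}\langle s,s'\rangle_t=-\langle A_ts,s'\rangle_t\qquad\text{for fixed } s,s'\in H^0(M,K_M^{-m}).$$
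So an orthonormal basis stays orthonormal if it evolves by the linear equation $\dot s_j=\frac12A_ts_j$. Write $A_t$ also for the matrix in this basis, and let $M_t\subset\PP^{N-1}$ be the image of $M$ under this basis. The change of basis $g_t$ from time $0$ to time $t$ satisfies $\dot g_t=\frac12g_tA_t$. If $P_0$ is a Chow form of $M_0$, then $P_t=P_0\circ g_t$ is a Chow form of $M_t$.

Suppose $(M,\omega_{t_i})$ converges to a limit $X$. By Lemma \ref{cont}, along a subsequence the bases converge to an orthonormal basis on $X$, which embeds $X$ in $\PP^{N-1}$. We then have
\begin{equation}\label{conv}
A_{t_i}\to A,\qquad [P_{t_i}]\to[P_X]\ \text{ in }\PP(W).
\end{equation}
The first statement is clear from \eqref{A}. For the second, linear forms with a common zero on $X$ are limits of linear forms with a common zero on $M_{t_i}$. So any subsequential limit of $P_{t_i}/|P_{t_i}|$ vanishes wherever $P_X$ does. As $P_X$ is irreducible of the same degree, that limit is a multiple of $P_X$.

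\begin{prop}\label{key}
If $m\geq m_0$ and $(M,K_M^{-m})$ is Chow semistable, then $H_\infty\leq2C/m$, where $C$ is the constant of Lemma \ref{weight}.
\end{prop}
\begin{proof}
The function
$$\Psi(t)=\frac{\log|P_0\circ g_t|^2}{(n+1)d}-\frac{\log|\det g_t|^2}{N}$$
is unchanged if $g_t$ is multiplied by a scalar, so it is bounded below by \eqref{semi}. Hence there are times $t_i\to\infty$ with $\liminf\Psi'(t_i)\geq0$. We have
$$\Psi'(t)=\frac{\mathrm{Re}\,\langle A_t\cdot P_t,P_t\rangle}{(n+1)d\,|P_t|^2}-\frac{\tr A_t}{N}.$$
Pass to a subsequence along which \eqref{conv} holds. Then Lemma \ref{weight} and \eqref{jensen} give
\[
0\leq\lim_{i\to\infty}\Psi'(t_i)=m\bar\theta-\frac{\tr A}{N}\leq-\frac{\bar\theta}{2}+\frac Cm\leq-\frac{H_\infty}2+\frac Cm .\qedhere
\]
\end{proof}

\section{The Main Theorem}

We need one fact from invariant theory, due to Donaldson \cite{D2}. Its proof is given at the end of the section.

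\begin{prop}\label{slice}
Let $G=SL(N,\C)$ act linearly on $W$. Suppose that $x\in\PP(W)$ has reductive stabilizer and lies in the closure of an orbit $O$. Then there are $z\in O$ and a one-parameter subgroup $\lambda:\C^*\to G$ with $\lim_{\tau\to0}\lambda(\tau)z=x$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Letting $m\to\infty$ in Proposition \ref{key} gives $H_\infty=0$. So every limit is K\"ahler-Einstein, and by Lemma \ref{cont} we have $\sup|u|\to0$ as $t\to\infty$.

We claim that every limit $X$ is biholomorphic to $M$. Fix $m\geq m_0$. By \eqref{conv}, the point $[P_X]$ lies in the closure of the $G$-orbit of $[P_0]$. Since $X$ is embedded by the complete system $|K_X^{-m}|$, the stabilizer of $[P_X]$ is a finite extension of $\mathrm{Aut}(X)$, and so it is reductive. Proposition \ref{slice} gives a projective translate $M'$ of $M_0$ and a one-parameter subgroup $\lambda$ such that $\lambda(\tau)M'\to X$ as cycles when $\tau\to0$.

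The closure of $\bigcup_{\tau\neq0}\lambda(\tau)M'\times\{\tau\}$ in $\PP^{N-1}\times\C$, polarized by $\mathcal O(1)$, is a test configuration for $M$. Its central fiber has support $X$, so it contains $X$ as a closed subscheme. Both have Hilbert polynomial $k\mapsto N_{mk}$, so they are equal. Thus the central fiber is smooth and K\"ahler-Einstein, and its Futaki invariant vanishes. K-polystability now proves the claim. In particular $M$ admits a K\"ahler-Einstein metric.

Next we show that $H$ decays exponentially. List the nonzero eigenvalues of $\square$ with multiplicity as $\sigma_1\leq\sigma_2\leq\cdots$, and let $q=\dim H^0(M,T_M)$. By \eqref{gap} and the claim, $\sigma_1=\dots=\sigma_q=1<\sigma_{q+1}$, both along the flow and on every limit. Eigenvalues converge by Lemma \ref{cont}, so there is $\delta>0$ with $\sigma_{q+1}\geq1+2\delta$ for all large $t$.

The Futaki invariant of $M$ vanishes. So \eqref{fut} gives, for $f\in\ker(\square-1)$,
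$$\int f\,(e^u-1)\,d\mu=\int f\,d\nu-\int f\,d\mu=0 .$$
The function $e^u-1$ is also orthogonal to the constants. With $\ve=\sup|u|$ we obtain
$$e^{2\ve}\int|\db u|^2d\mu\geq\int|\db e^u|^2d\mu\geq(1+2\delta)\int(e^u-1)^2d\mu\geq(1+2\delta)e^{-2\ve}\int u^2d\mu .$$
Now $\ve\to0$ and $\int\theta^2d\mu\leq\int u^2d\mu$. So for large $t$, \eqref{dH} gives $-dH/dt\geq\delta\int u^2d\mu$. Once $\ve\leq1$, \eqref{H} also gives
$$\frac13\int u^2d\mu\leq H\leq\int u^2d\mu .$$
Hence $dH/dt\leq-\delta H$ for large $t$, and $\|u\|_{L^2}\leq C'e^{-\delta t/2}$.

It remains to pass from $u$ to the metrics. Integrating by parts $k$ times bounds the squared $L^2$ norm of the $k$th covariant derivative of $u$ by $C_k\|u\|_{L^2}\|u\|_{C^{2k}}$, and the last factor is uniformly bounded. The Sobolev inequalities of $\omega_t$ are uniform because the geometry is bounded. Therefore
$$\|\de_t\omega_t\|_{C^k(\omega_t)}=\|\mn\de\db u\|_{C^k(\omega_t)}\leq C_ke^{-\delta t/4}\qquad\text{for every }k .$$
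Integrating the case $k=0$ shows that the metrics $\omega_t$ are uniformly equivalent. The time derivative of the Christoffel symbols is a covariant derivative of $\de_t\omega_t$. So, by induction on $k$, the difference between the connections of $\omega_t$ and $\omega_0$ is bounded in every $C^k(\omega_0)$, and the same decay holds in $C^k(\omega_0)$. Hence $\omega_t$ converges smoothly, at the rate $e^{-\delta t/4}$, to a K\"ahler metric $\omega_{KE}$ on $M$. Letting $t\to\infty$ in \eqref{flow} gives $\Ric(\omega_{KE})=\omega_{KE}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{slice}]
Let $\Gamma$ be the identity component of the stabilizer of $x$. A $\Gamma$-invariant complement to the line $x\subset W$ identifies an affine chart of $\PP(W)$ with $T=T_x\PP(W)$, equivariantly for $\Gamma$ and with $x$ at the origin. Choose $\Gamma$-invariant splittings
$$\mathrm{Lie}\,G=\mathrm{Lie}\,\Gamma\oplus\mathfrak m,\qquad T=\mathfrak m\cdot x\oplus S .$$
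Let $S^\circ$ be the set of $z\in S$ for which the infinitesimal action at $z$ induces an isomorphism $\mathfrak m\to T/S$. This is a $\Gamma$-invariant Zariski open neighborhood of $0$ in $S$. The action map $G\times S^\circ\to\PP(W)$ is a submersion, so $0$ lies in the closure of $Y=O\cap S^\circ$.

At each $z\in Y$ the intersection is transverse, and
$$T_zY=(\mathrm{Lie}\,G\cdot z)\cap S=\mathrm{Lie}\,\Gamma\cdot z .$$
So the $\Gamma$-orbits in $Y$ are open in $Y$, and they are its connected components. There are finitely many of these, because $Y$ is an algebraic variety. Hence one orbit $\Gamma z\subset S$ has $0$ in its closure. The Hilbert-Mumford criterion \cite{MFK}, applied to the linear action of the reductive group $\Gamma$ on $S$, gives $\lambda:\C^*\to\Gamma$ with $\lambda(\tau)z\to0$ as $\tau\to0$.
\end{proof}

\end{document}
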